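# Piercing the chessboard: a short proof with a spherical shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrus, Bárány, Frankl and Varga proved that, for large $n$, more than $0.7n$ lines are needed to meet the interior of every cell of an $n\times n$ board. The known proofs rest on numerically optimized weight functions. We give a short proof by elementary solid geometry, with no computation. It yields the bound $(\sqrt n-2)^2/\sqrt2$ for every $n$.

## 1. Introduction

Divide an $n\times n$ square into $n^2$ unit squares, and call their interiors *cells*. A line *pierces* a cell if it meets it. Let $p_n$ be the least number of lines that together pierce all the cells.

### Previous results

The problem goes back to Keller [4]; see [2] for its history. It is known that $p_n\le n-1$ for $n\ge3$, and equality is conjectured [3]. Alkauskas [2] proved that $n-1$ lines are necessary if all slopes lie in $(-\infty,-1]\cup(0,1]$. For unrestricted lines, the known lower bounds are as follows.

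* Ackerman and Pinchasi [1] proved $p_n\ge\lceil 2n/3\rceil$; see also Richter [6]. Their bound holds for all monotone paths of cells and is sharp in that setting, so monotonicity alone cannot give $0.7n$.

* Ambrus, Bárány, Frankl and Varga proved, as the main result of [3], that **$p_n>0.7n$ for all sufficiently large $n$**. They reduce the problem, by a limiting argument, to bounding the line integrals of a density on $[-1,1]^2$. They then use the numerically optimized density
$$0.3(|x|+|y|)+0.43(|x|^3+|y|^3)-0.585(|x|^3|y|+|y|^3|x|)-0.16x^2y^2 .$$
The details of the maximization over all lines are left to computer algebra.

* Matić and Radoičić [5] obtained the best known constant, $\liminf p_n/n\ge0.7520517$, by the same method. Their density is a polynomial of degree 28 in each variable, specified by 120 coefficients and verified by a computer program.

### What is new

We give a self-contained proof of the main theorem of [3], in a slightly stronger and explicit form.

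**Theorem 1.** *For every $n\ge1$,*
$$p_n\ \ge\ \frac{(\sqrt n-2)^2}{\sqrt2}.$$
*In particular, $p_n>0.7n$ for all $n\ge160000$.*

The constant $1/\sqrt2=0.7071\ldots$ exceeds that of [3], but not the computer-assisted constant of [5]. The contribution is the proof. It needs no fitted coefficients, no optimization over lines and no passage to a limit. It uses only Pythagoras' theorem, Cavalieri's principle and the volume of a ball. The same proof also gives a bound in three dimensions (Section 3).

The idea is to place a thick spherical shell around the centre of the board and to measure the part of it that lies above or below the cells pierced by one line. After one cut and one slide, this part fits into a slab of width at most $\sqrt2$. Such a slab contains little of a shell, whatever its position.

Two ingredients are borrowed. Lifting a planar covering problem to a sphere and applying Archimedes' theorem is the idea of Moese and Tarski for covering a disc by planks; see [7, §2]. Sliding parts of the pierced cells along a cell diagonal is adapted from [3, §4]. Everything we need is proved below.

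## 2. Proof of Theorem 1

For $0\le a<b$, let $S(a,b)=\{P\in\mathbb R^3: a\le|P|\le b\}$. A *slab* of width $w$ is the region between two parallel planes at distance $w$. We begin with the solid form of Archimedes' theorem.

**Lemma.** *A slab of width $w$ meets $S(a,b)$ in volume at most $\pi(b^2-a^2)\,w$.*

*Proof.* Consider a plane at distance $h\le b$ from the origin. If $h\le a$, it cuts the shell in an annulus of area $\pi(b^2-h^2)-\pi(a^2-h^2)=\pi(b^2-a^2)$. If $h>a$, it cuts the shell in a disc of smaller area $\pi(b^2-h^2)$. Now apply Cavalieri's principle. ∎

The theorem is trivial for $n\le4$, where the bound is less than $1$. For $n>4$, put
$$R=\frac n2,\qquad t=2\sqrt n-4>0,\qquad r=R-t=\tfrac12(\sqrt n-2)^2+2>2 .$$
Place the board as $[-R,R]^2$ in the plane $z=0$, and let $S=S(r,R)$. For a line $\ell$ in this plane, let $W_\ell$ be the set of points of $S$ whose vertical projection lies in a cell pierced by $\ell$.

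**Step 1: one line.** We show that
$$\operatorname{vol}W_\ell\ \le\ \sqrt2\,\pi\,(R+r)(t+4).\tag{1}$$

The reflections $x\mapsto-x$ and $y\mapsto-y$ preserve the board and the shell. So we may assume that $\ell$ is given by $f=0$, where
$$f(x,y,z)=\alpha x+\beta y+c,\qquad \alpha,\beta\ge0,\quad \alpha+\beta=1 .$$
Let $v=(1,1,0)$, so that $f(P+v)=f(P)+1$.

The values of $f$ on a cell $C$ form an open interval of length $1$, and $C$ is pierced exactly when this interval contains $0$. The intervals of $C$ and $C+v$ are disjoint, so $C$ and $C+v$ are never both pierced. Hence:

(i) $|f|<1$ on $W_\ell$;

(ii) $W_\ell$ and $W_\ell+v$ are disjoint.

Cut $W_\ell$ along the plane $f=0$, and slide the negative part by $v$. This gives the set
$$W'=\big(W_\ell\cap\{f\ge0\}\big)\ \cup\ \big((W_\ell\cap\{f<0\})+v\big).$$
By (ii), the two parts do not overlap, so $W'$ has the same volume as $W_\ell$.

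By (i), $W'$ lies in the slab $0\le f\le1$. This slab has width at most $|v|=\sqrt2$, because translation by $v$ carries one of its faces to the other. No point has moved farther than $|v|<2$, so $W'$ also lies in $S(r-2,R+2)$. The Lemma now gives
$$\operatorname{vol}W_\ell=\operatorname{vol}W'\le\sqrt2\,\pi\big((R+2)^2-(r-2)^2\big)=\sqrt2\,\pi\,(R+r)(t+4),$$
which is (1).

**Step 2: all lines.** Take $p_n$ lines that pierce every cell. The shell $S$ projects into the board, so their sets $W_\ell$ cover $S$, apart from the set of volume zero that projects to the grid lines. Also,
$$\operatorname{vol}S=\tfrac43\pi(R^3-r^3)=\pi t(R+r)^2+\tfrac13\pi t^3\ \ge\ \pi t(R+r)^2 .$$
Comparing this with (1), and using $R+r=n-t\ge n-2\sqrt n$, we obtain
$$\sqrt2\,p_n\ \ge\ \frac{t}{t+4}\,(R+r)\ \ge\ \Big(1-\frac2{\sqrt n}\Big)\big(n-2\sqrt n\big)=(\sqrt n-2)^2 .$$

Finally, let $n\ge160000=400^2$. Then $(\sqrt n-2)^2>n-4\sqrt n\ge0.99n$. Moreover $0.99>0.7\sqrt2$, since $0.9801>0.98$. Thus $p_n>0.7n$. ∎

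## 3. Two by-products

### Three dimensions

Let $q_n$ be the least number of planes that together meet the interiors of all $n^3$ unit cubes of an $n\times n\times n$ box. The best earlier bound we know is $q_n\ge\lceil n/2\rceil$, which follows from the result on hitting closed cells in [3, §6]. Our proof raises the asymptotic constant from $1/2$ to $1/\sqrt3=0.577\ldots$.

**Theorem 2.** *For every $n\ge1$, we have $q_n\ge(\sqrt n-2)^2/\sqrt3$.*

*Proof.* Again assume $n>4$. Keep $R,r,t$ and $S$ as above, and place the box as $[-R,R]^3$. For a plane $H$, let $W_H$ be the part of $S$ lying in the open unit cubes that $H$ meets.

After reflections, $H$ is given by $f=0$, where $f=\alpha x+\beta y+\gamma z+c$ with $\alpha,\beta,\gamma\ge0$ and $\alpha+\beta+\gamma=1$. Take $v=(1,1,1)$. As before, $f(P+v)=f(P)+1$, and $f$ maps each open unit cube onto an open interval of length $1$. Since $|v|=\sqrt3<2$, Steps 1 and 2 apply with $\sqrt3$ in place of $\sqrt2$. ∎

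### The round board

The proof of Theorem 1 uses only the cells that meet the disc inscribed in the board. For these cells the bound is asymptotically exact.

Indeed, on each cell $x+y$ ranges over an open interval of length $2$ with integer endpoints. So the lines $x+y=2k+\frac12$, $k\in\mathbb Z$, pierce every cell. These lines are spaced $\sqrt2$ apart, and only those within distance $R+\sqrt2$ of the origin can pierce a cell that meets the disc. There are at most $n/\sqrt2+3$ such lines.

Hence the least number of lines piercing all cells that meet the inscribed disc is $n/\sqrt2+O(\sqrt n)$. Any proof of a constant larger than $1/\sqrt2$ for the square board must therefore use cells outside that disc.
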